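\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title[Ordinary abelian covers of projective space]{Ordinary abelian covers of projective space: a twisted form of Illusie's theorem}
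\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Illusie proved that a general complete intersection in characteristic $p$ is ordinary. We decide the corresponding question for abelian covers of $\proj^n$ of degree prime to $p$ branched along general hypersurfaces, for all $n$, all $p$ and all degrees. The general cover is ordinary exactly when the eigenspaces of each character and of its $p$th power have the same Hodge numbers, and we turn this into an explicit condition on the branching data. Whether or not the condition holds, we show that the $L$-functions of the associated multiplicative character sums generically have as many $p$-adic unit roots as the Hodge numbers allow. Thus the bound of Bouw, recently shown by Blache to be sharp on the line, is sharp in every dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

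This paper concerns the Frobenius slopes of \textit{abelian covers} $X \to \proj^n$ in characteristic $p$, of degree prime to $p$, whose branch locus is a union of smooth hypersurfaces $f_i = 0$ meeting transversally. The basic example is the normalization of $\proj^n$ in the extension given by
\begin{equation*}
y^m = f_1^{m_1} \cdots f_r^{m_r};
\end{equation*}
for $n = 1$ this is a superelliptic curve. Lifting the forms $f_i$ lifts $X$ to characteristic $0$. We call $X$ \textit{ordinary} if the Newton polygon of its middle cohomology equals the Hodge polygon of the lift. Our goal is to determine when the general cover with given branching data is ordinary.

\subsection{Background on multiplicative character sums} \label{sec intro background}

The zeta function of $X$ is a product of $L$-functions of multiplicative character sums, which we now describe. Fix a prime $p$. Let $\omega : \bar{\ff}_p \to \bar{\qq}_p$ be the Teichm\"uller map, with $\omega(0) = 0$.

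\begin{dfn} \label{dfn datum}
A \emph{datum} is a tuple $\Delta = (n; d_1, \dots, d_r; \alpha_1, \dots, \alpha_r; e_1, \dots, e_c)$. Here $n, c \geq 0$, the $d_i$ and $e_k$ are positive integers, and the $\alpha_i \in (0, 1]$ are rational numbers with denominators prime to $p$, not all equal to $1$, such that
\begin{equation*}
s = s(\Delta) := d_1 \alpha_1 + \dots + d_r \alpha_r
\end{equation*}
is an integer. We write $p\Delta$ for the datum in which each $\alpha_i$ is replaced by the element of $(0, 1]$ congruent to $p\alpha_i$ modulo $\zz$. We say that $\Delta$ is \emph{pure} if no $\alpha_i$ equals $1$, and that it is \emph{steady} if $s(p^k\Delta)$ is independent of $k$.

A \emph{configuration} of type $\Delta$ is a tuple $f = (f_1, \dots, f_r; g_1, \dots, g_c)$ of forms on $\proj^n$ of degrees $d_i$ and $e_k$, any $l$ of which cut out a smooth subscheme of codimension $l$ (the empty set if $l > n$).
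\end{dfn}

Given a configuration, let $Z \subset \proj^n$ be the complete intersection defined by the $g_k$, let $N = n - c$, and let $D \subset Z$ be the divisor of $f_1 \cdots f_r$. Choose a field of definition $\ff_q$ such that all $(q - 1)\alpha_i$ are integers, and put
\begin{equation*}
S_\nu(f) = \sum_{x \in Z(\ff_{q^\nu})} \ \prod_{i = 1}^r \omega(f_i(x))^{(q^\nu - 1)\alpha_i}.
\end{equation*}
The summand is well defined because $s \in \zz$. An exponent $\alpha_i = 1$ merely deletes the zeros of $f_i$ from the sum. As we recall in Lemma \ref{lemma cohomology}, there is a finite multiset of nonzero numbers $\gamma \in \bar{\qq}_p$ with $S_\nu(f) = (-1)^N \sum_\gamma \gamma^\nu$ for all $\nu \geq 1$. The valuations $\mathrm{ord}_q(\gamma)$ are the \emph{slopes} of $f$; they do not depend on $q$. The $\gamma$ of slope $0$ are the \emph{unit roots}.

The slopes are to be compared with Hodge numbers, which have the following generating function. In $\qq(T)[[u]]$, put
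\begin{equation*}
z = \frac{1 - u}{1 - Tu}, \qquad \varphi_d = \frac{1 - T}{1 - Tz^d}, \qquad \psi_e = \frac{1 - z^e}{1 - Tz^e},
\end{equation*}
so that $\varphi_1 = 1 - Tu$ and $\psi_1 = u$. Writing $[u^n]$ for the coefficient of $u^n$, we define the \emph{Hodge numbers} $h^j(\Delta)$ by
\begin{equation} \label{eq hodge}
\HH(\Delta) = (-1)^N \sum_j h^j(\Delta)\, T^j = [u^n] \ \frac{z^s}{(1 - u)(1 - Tu)} \prod_{i = 1}^r \varphi_{d_i} \prod_{k = 1}^c \psi_{e_k}.
\end{equation}
For pure $\Delta$ these are the Hodge numbers of an eigenspace in the cohomology of an abelian cover (Lemma \ref{lemma cover}). When $c = 0$, setting $T = 0$ gives $h^0(\Delta) = \binom{s - 1}{n}$.

Replacing $\Delta$ by $p\Delta$ while keeping the same forms applies the Frobenius automorphism of $\qq_p^{\mathrm{unr}}$ to every $S_\nu$. This leaves the slopes unchanged, but it may change the Hodge numbers. We therefore have an obstruction to ordinarity, and the question is whether it is the only one.

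\subsection{Previous results} \label{sec intro previous}

In the absence of characters the answer is Illusie's theorem \cite{illusie} that a general complete intersection in $\proj^n$ is ordinary in every characteristic. The slope-zero part of that statement goes back to Koblitz \cite{koblitz}. Wan's decomposition theorems \cite{wan} treat general toric hypersurfaces, subject in general to congruence conditions on $p$, and so they bear on those covers which can be presented as general toric hypersurfaces, such as double covers. For sums with characters, Adolphson and Sperber \cite{AS} bounded the Newton polygon from below by an average of Hodge polygons over the Frobenius orbit of the character. The cohomology of the sums $S_\nu$ was studied by Katz \cite{katzmult}.

Sharpness of the bound has been investigated mainly for $n = 1$. Bouw \cite{bouw} showed that the upper bound on the number of unit roots is generically attained when $p$ is large. Li, Mantovan, Pries and Tang \cite{LMPT} obtained the whole polygon for infinite systems of families by clutching. Lin, Mantovan and Singhal \cite{LMS} obtained it for at most five branch points and large $p$. Finally, Blache \cite{blache} has proved that every family of abelian covers of $\proj^1$ of degree prime to $p$ is generically $\mu$-ordinary, which means that the bound is attained. We know of no earlier result for $n \geq 2$ which allows arbitrary degrees and characters.

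\subsection{Our main result} \label{sec intro main}

We give our result in two forms. Neither places any restriction on the size of $p$, and $p$ may divide the degrees of the forms.

\begin{thm}[character sum version] \label{thm sums}
Let $\Delta$ be any datum. There is a dense Zariski-open set of configurations of type $\Delta$ over $\bar{\ff}_p$ on which the following hold.
\begin{enumerate}[(a)]
\item The number of unit roots is $\min_k h^0(p^k\Delta)$. For $c = 0$ this is $\min_k \binom{s(p^k\Delta) - 1}{n}$.
\item If $\Delta$ is steady, then all slopes are integers, and the slope $j$ has multiplicity $h^j(\Delta)$.
\end{enumerate}
\end{thm}

Now fix $n \geq 1$ and degrees $d_1, \dots, d_r$. Let $\Gamma$ be a finite group, of order prime to $p$, of vectors $\alpha \in (\qq / \zz)^r$ with $\sum d_i \alpha_i = 0$. Take representatives $0 \leq \alpha_i < 1$ and write $s(\alpha) = \sum d_i \alpha_i$. For forms $f_1, \dots, f_r$ which are transversal as in Definition \ref{dfn datum}, let $X_\Gamma$ be the normalization of $\proj^n$ in the extension generated by the functions $x_0^{-s(\alpha)} \prod f_i^{\alpha_i}$ for $\alpha \in \Gamma$. By Kummer theory, every connected normal abelian cover of degree prime to $p$ which is unramified outside these hypersurfaces arises in this way over $\bar{\ff}_p$.

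Call a nonzero $\alpha \in \Gamma$ \emph{exceptional} if the forms $f_i$ with $\alpha_i \neq 0$ consist of
\begin{itemize}
\item at most $n + 1$ linear forms; or
\item one quadratic and one linear form, with $n$ even; or
\item a single cubic form, with $n = 2$.
\end{itemize}

\begin{thm}[cover version] \label{thm covers}
The following are equivalent.
\begin{enumerate}[(i)]
\item The cover $X_\Gamma$ is ordinary for general $f_1, \dots, f_r$.
\item The cover $X_\Gamma$ is ordinary for some transversal $f_1, \dots, f_r$.
\item We have $s(p\alpha) = s(\alpha)$ for every nonzero, non-exceptional $\alpha \in \Gamma$.
\end{enumerate}
\end{thm}

\begin{rmk}
Condition (iii) holds when the exponent of $\Gamma$ divides $p - 1$, but also in many other cases. For instance, if $f_1, f_2, f_3$ are general forms of the same degree, then the cover $y^7 = f_1 f_2^2 f_3^4$ is ordinary in every dimension whenever $p \equiv 1, 2, 4 \pmod 7$.
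\end{rmk}

\begin{rmk}
For a datum which is not steady, we determine only the slope-zero part of the generic Newton polygon. We do not decide whether the whole Adolphson--Sperber polygon is then attained when $n \geq 2$; see Remark \ref{rmk limits}.
\end{rmk}

\subsection{Outline of the paper} \label{sec intro outline}

In \S\ref{sec hodge} we identify the numbers $h^j(\Delta)$ and prove the lower bounds that we need. In \S\ref{sec line} we count unit roots on the line. That count is contained in Blache's theorem, but we give a short independent proof by differentiating with respect to the branch points.

Theorem \ref{thm sums} is proved in \S\ref{sec proof}. We first pass from the line to arrangements of hyperplanes, using the exterior power structure of hyperplanes osculating a rational normal curve, which is known from the work of Terasoma \cite{terasoma}. We then reach arbitrary degrees by breaking one hyperplane at a time off a hypersurface. This is the degeneration used by Illusie \cite{illusie}, following Deligne. We compute its nearby cycles in the presence of characters, and we control the slopes in the limit by Deligne's integrality argument \cite[Exp.~XXI, \S5]{SGA7}. We deduce Theorem \ref{thm covers} in \S\ref{sec covers} and finish with a corollary on cyclic covers.

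\section{The Hodge bound} \label{sec hodge}

In this section we reduce the basic properties of the slopes to the case of pure data, which we then handle with a smooth projective cover. We encode the slopes of a configuration in the expression
\begin{equation*}
\Sl(f) = (-1)^N \sum_\gamma T^{\mathrm{ord}_q(\gamma)}.
\end{equation*}
Distinct geometric progressions are linearly independent. Hence any $\zz$-linear relation among sequences $(S_\nu)_\nu$ yields the same relation among the expressions $\Sl$, and multiplying $S_\nu$ by $q^\nu$ multiplies $\Sl$ by $T$.

We say that a finite multiset $M$ of rational numbers \emph{lies above} another one $M'$ if they have the same size and the same sum and, for each $k$, the sum of the $k$ smallest elements of $M$ is at least the corresponding sum for $M'$. This relation is compatible with unions. The \emph{Hodge slopes} of $\Delta$ are the integers $j$, taken with multiplicities $h^j(\Delta)$.

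\subsection{Removing trivial characters}

Suppose that $\alpha_r = 1$. Let $f^-$, of type $\Delta^-$, be obtained by dropping $f_r$. Let $f^+$, of type $\Delta^+$, be obtained by moving $f_r$ into the list of equations of $Z$. Since $z^d \varphi_d = 1 - \psi_d$, we have
\begin{equation} \label{eq excision}
S_\nu(f) = S_\nu(f^-) - S_\nu(f^+), \qquad \HH(\Delta) = \HH(\Delta^-) - \HH(\Delta^+).
\end{equation}
(For a datum with $c > n$, both $S_\nu$ and $\HH$ vanish, the latter because $u$ divides each $\psi_e$.)

Fix a prime $\ell \neq p$ and an identification $\bar{\qq}_\ell \cong \bar{\qq}_p$. Let $\LL$ be the rank-$1$ Kummer sheaf on $Z \smallsetminus D$ whose trace function is the summand of $S_\nu$. All $\ell$-adic cohomology groups below are geometric.

\begin{lemma} \label{lemma cohomology}
We have $H^i_c(Z \smallsetminus D, \LL) = 0$ for $i \neq N$. In a family of configurations of type $\Delta$, the groups $H^N_c(Z \smallsetminus D, \LL)$ form a lisse sheaf.
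\end{lemma}

\begin{proof}
If $\Delta$ is pure, then $\LL$ has nontrivial tame monodromy around every component of the normal crossings divisor $D$. Its cohomology with and without compact supports therefore agree. As $Z \smallsetminus D$ is smooth and affine, the first statement follows from Artin's vanishing theorem and Poincar\'e duality. The general case follows by induction on the number of exponents equal to $1$, using the excision sequence underlying (\ref{eq excision}).

The extension by zero of a tame lisse sheaf across a relative normal crossings divisor is locally acyclic \cite[Exp.~XIII, 2.1.11]{SGA7}. Together with properness, this gives the second statement.
\end{proof}

The numbers $\gamma$ are thus the Frobenius eigenvalues on $H^N_c$. Taking signs into account, (\ref{eq excision}) says that the slopes of $f$ are the union of those of $f^-$ and $f^+$, and likewise for the Hodge slopes.

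\subsection{A smooth Kummer cover}

Let $\Delta$ be pure, let $m$ be a common denominator of the $\alpha_i$ which is prime to $p$, and let $f$ be a configuration over $\ff_q$ with $m \mid q - 1$. After enlarging $q$ and changing coordinates, we may assume that the forms $x_0, \dots, x_n$, $f_i$, $g_k$ together are still transversal. Lift them to $W = W(\ff_q)$ and put $K = W[1/p]$. In the total space of $\bigoplus_i \mathcal{O}(d_i)$ over a projective space with coordinates $\xi_0, \dots, \xi_n$, define $Y$ by
\begin{equation*}
y_i^m = f_i(\xi_0^m, \dots, \xi_n^m), \qquad g_k(\xi_0^m, \dots, \xi_n^m) = 0.
\end{equation*}
Let $\pi : Y \to Z$ be given by $x_j = \xi_j^m$. Over each standard chart, $\pi$ extracts $m$th roots of equations of transversal smooth divisors, so $Y$ is smooth and projective over $W$.

The group $A = \mu_m^{n + 1} \times \mu_m^r$ acts by scaling the $\xi_j$ and the $y_i$, with quotient $Z$. Let $\theta : A \to W^\times$ be the character by which it acts on $\prod y_i^{m\alpha_i}$. We identify $H^i_{\mathrm{dR}}(Y_K)$ with the rational crystalline cohomology of the special fiber and write $H^i_\theta$ for its $\theta$-eigenspace.

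\begin{lemma} \label{lemma cover}
We have $H^i_\theta = 0$ for $i \neq N$. The eigenvalues of the $q$-Frobenius on $H^N_\theta$ are the numbers $\gamma$, and the $j$th graded piece of its Hodge filtration has dimension $h^j(\Delta)$.
\end{lemma}

\begin{proof}
Over $\mathbb{C}$, the space $H^i_\theta$ is the compactly supported cohomology of a rank-$1$ local system on $Z \smallsetminus D$ with nontrivial monodromy around each component of $D$. It vanishes for $i \neq N$ as in Lemma \ref{lemma cohomology}.

Let $F$ be the $q$-Frobenius of the special fiber. By the Lefschetz formula,
\begin{equation*}
(-1)^N \Tr(F^\nu \mid H^N_\theta) = \frac{1}{\#A} \sum_{a \in A} \theta(a) \, \#\{P \in Y(\bar{\ff}_p) \mid F^\nu(P) = aP\}.
\end{equation*}
Group the points $P$ according to their images $x \in Z(\ff_{q^\nu})$. If some $f_i(x)$ vanishes, then $\theta$ is nontrivial on the stabilizer of $P$, and $x$ contributes $0$. Otherwise $\theta$ is trivial on the stabilizer, because $s \in \zz$. In that case $F^\nu$ multiplies $y_i$ by $f_i(x)^{(q^\nu - 1)/m}$, so $x$ contributes the summand of $S_\nu(f)$. This proves the claim about eigenvalues.

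In local coordinates one sees that the $\theta$-part of $\pi_* \Omega^j_Y$ is $\prod y_i^{m\alpha_i}$ times the sheaf of $j$-forms with logarithmic poles along $D$. Globally it is $\Omega^j_Z(\log D) \otimes \mathcal{O}(-s)$; compare \cite[Lemma 3.16]{EV}. By Hodge theory, if $h^j$ denotes the dimension of the $j$th graded piece of $H^N_\theta$, then
\begin{equation} \label{eq euler}
(-1)^N \sum_j h^j T^j = \sum_j (-T)^j \chi\big(Z, \Omega^j_Z(\log D) \otimes \mathcal{O}(-s)\big).
\end{equation}
Write $z$ for the class of $\mathcal{O}(-1)$ in the Grothendieck ring of $\proj^n$. The class of $\mathcal{O}_Z$ is $\prod (1 - z^{e_k})$, and that of $\Omega^1_Z(\log D)$ is the restriction of
\begin{equation*}
(n + 1)z - 1 - \sum_k z^{e_k} + \sum_i (1 - z^{d_i}).
\end{equation*}
With $w = 1 - z$, the Euler characteristic $\binom{n - a}{n}$ of $z^a$ is the residue of $z^{a - 1} w^{-n - 1} dw$ at $w = 0$. Therefore (\ref{eq euler}) is the residue of
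\begin{equation*}
z^s \prod_i \varphi_{d_i} \prod_k \psi_{e_k} \cdot \frac{(1 - Tz)^{n + 1}\, dw}{(1 - T)\, z\, w^{n + 1}}.
\end{equation*}
The substitution $u = (1 - z)/(1 - Tz)$ turns the last factor into $du / \big(u^{n + 1}(1 - u)(1 - Tu)\big)$, which gives (\ref{eq hodge}).
\end{proof}

\begin{prop} \label{prop bound}
Let $\Delta$ be any datum.
\begin{enumerate}[(a)]
\item The slopes of any configuration of type $\Delta$ are nonnegative, and for each $k$ at most $h^0(p^k\Delta)$ of them are $0$.
\item Suppose that $\Delta$ is steady, or that $\Delta$ is pure and $\HH(p^k\Delta)$ is independent of $k$. Then the slopes of any configuration lie above the Hodge slopes.
\item The slopes are constant on a dense open set $\Omega_\Delta$ of configurations.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq excision}) we may assume that $\Delta$ is pure; note that $\Delta^\pm$ are steady if $\Delta$ is. Let $M$ be the sum of the eigenspaces in $H^N_{\mathrm{dR}}(Y_K)$ of the distinct characters $\theta^{p^k}$, which correspond to the data $p^k\Delta$. The crystalline Frobenius permutes these eigenspaces, so $M$ is a direct summand as a filtered isocrystal.

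By the crystalline comparison theorem \cite{faltings}, $M$ is weakly admissible. That is, on every Frobenius-stable subspace the sum of the induced Hodge slopes is at most the sum of the Frobenius slopes, with equality on $M$ itself. In particular, the Frobenius slopes of $M$ lie above its Hodge slopes, and the slope-zero part of $M$ meets $\mathrm{Fil}^1 M$ trivially. All of the eigenspaces have the same Frobenius slopes, so (a) follows. Under the hypothesis of (b) they also have the same Hodge slopes, so (b) follows.

The varieties $Y$ form a smooth projective family with $A$-action over a dense open set of configurations, and this family lifts to $W$. The spaces $M$ are then the fibers of a direct summand of its relative crystalline cohomology, which is an $F$-isocrystal. Part (c) now follows from Grothendieck's specialization theorem \cite{katzslope, crew}.
\end{proof}

We refer to the slopes on $\Omega_\Delta$ as the \emph{generic slopes} of $\Delta$.

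\section{Unit roots on the projective line} \label{sec line}

In this section we take $n = 1$, $c = 0$, and forms $f_i = X - x_i$ written in an affine coordinate $X$. The unit roots are governed by a product of rectangular matrices, each twisted by one more power of Frobenius than the one before. We first show that such a product loses no more rank than its shape forces, and we then relate it to the $L$-function.

\subsection{A maximal rank lemma}

Let $x_1, \dots, x_r$ be indeterminates, let $R = \ff_p(x_1, \dots, x_r)$, and put $\partial_i = \partial / \partial x_i$.

\begin{lemma} \label{lemma rank}
Let $s, s' \geq 1$ and $0 \leq a_1, \dots, a_r \leq p - 1$ be integers with $\sum a_i = ps' - s$. Write
\begin{equation*}
G = \prod_i (X - x_i)^{a_i} = \sum_k G_k X^k, \qquad B = (G_{pk - l})_{1 \leq k \leq s' - 1, \ 1 \leq l \leq s - 1}.
\end{equation*}
For every matrix $\Lambda$ with $s' - 1$ columns whose entries are $p$th powers in $R$, we have
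\begin{equation*}
\rk(\Lambda B) = \min\{\rk \Lambda, \ s - 1\}.
\end{equation*}
\end{lemma}

\begin{proof}
For a row vector $\lambda = (\lambda_1, \dots, \lambda_{s' - 1})$ and $Q \in R[X]$, put $\lambda\langle Q \rangle = \sum_k \lambda_k \cdot [X^{pk - 1}]Q$. This functional kills every derivative $dQ/dX$. Moreover, $\lambda B = 0$ if and only if $\lambda\langle QG \rangle = 0$ whenever $\deg Q \leq s - 2$.

Let $E$ be the row space of $\Lambda$, which is stable under each $\partial_i$, and let $E_0 = \{\lambda \in E \mid \lambda B = 0\}$. Suppose that the conclusion fails. Then $E_0 \neq 0$, and there is a nonzero $P \in R[X]$ of degree $\leq s - 2$ with $\rho\langle PG \rangle = 0$ for every row $\rho$ of $\Lambda$.

Let $\lambda \in E_0$, and put $c_i = \lambda\langle \partial_i G \rangle$. We have $(X - x_i)\partial_i G = -a_i G$, so division with remainder by $X - x_i$ shows that
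\begin{equation} \label{eq evaluation}
\lambda\langle Q \, \partial_i G \rangle = c_i Q(x_i) \quad \text{whenever } \deg Q \leq s - 1.
\end{equation}
Since $dG/dX = -\sum_i \partial_i G$, applying $\lambda$ to $d(QG)/dX$ gives
\begin{equation} \label{eq interpolation}
\sum_i c_i Q(x_i) = 0 \quad \text{whenever } \deg Q \leq s - 1.
\end{equation}
On the other hand, differentiating $\rho\langle PG \rangle = 0$ gives $\rho\langle (\partial_i P) G + P \, \partial_i G \rangle = 0$. By linearity the same holds with $\lambda$ in place of $\rho$, and so $c_i P(x_i) = 0$ by (\ref{eq evaluation}). Thus at most $s - 2$ of the $c_i$ are nonzero. Lagrange interpolation in (\ref{eq interpolation}) then shows that all of them vanish.

Now differentiate $\lambda\langle X^l G \rangle = 0$ for $0 \leq l \leq s - 2$. Using (\ref{eq evaluation}) and $c_i = 0$, we find that $\partial_i \lambda \in E_0$. Choose $\lambda \in E_0 \smallsetminus \{0\}$ with as few nonzero coordinates as possible, and scale it so that one coordinate equals $1$. Then $\partial_i \lambda = 0$ for all $i$, and consequently
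\begin{equation*}
\lambda\langle X^l \, \partial_1^{b_1} \cdots \partial_r^{b_r} G \rangle = 0 \quad \text{for } 0 \leq l \leq s - 2 \text{ and } 0 \leq b_i \leq a_i.
\end{equation*}
As $a_i < p$, the polynomials appearing here include one of each degree from $0$ to $\deg G + s - 2 = ps' - 2$. Their span contains $X^{pk - 1}$ for $1 \leq k \leq s' - 1$. Hence $\lambda = 0$, a contradiction.
\end{proof}

\subsection{The $L$-function modulo $p$}

\begin{prop} \label{prop line}
Let $\Delta$ be a datum with $n = 1$, $c = 0$ and all $d_i = 1$. There are distinct $x_1, \dots, x_r \in \bar{\ff}_p$ for which the configuration $(X - x_i)_i$ has exactly $\min_k s(p^k\Delta) - 1$ unit roots. If $\Delta$ is steady, its slopes are $0$ with multiplicity $s - 1$ and $1$ with multiplicity $r - s - 1$.
\end{prop}

\begin{proof}
First let $x_1, \dots, x_r \in \ff_q$ be any distinct points. Put $G = \prod (X - x_i)^{(q - 1)\alpha_i} = \sum G_k X^k$, which is monic of degree $(q - 1)s$. Let $L(\tau) = \exp(\sum_\nu S_\nu \tau^\nu / \nu) = \prod_\gamma (1 - \gamma\tau)$. We claim that
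\begin{equation} \label{eq congruence}
L(\tau) \equiv \det(1 - \tau C) \pmod p, \qquad \text{where } C = (G_{qk - l})_{1 \leq k, l \leq s - 1}.
\end{equation}
This is a form of Dwork's trace formula. Lift $G$ to a monic polynomial $\tilde{G} \in W[X]$, and let $\tilde{C} = (\tilde{G}_{qk - l})_{0 \leq k, l \leq s}$. Orthogonality of characters gives
\begin{equation*}
\sum_{\zeta^{q^\nu - 1} = 1} \tilde{G}(\zeta)\tilde{G}(\zeta^q) \cdots \tilde{G}(\zeta^{q^{\nu - 1}}) = (q^\nu - 1)\Tr(\tilde{C}^\nu).
\end{equation*}
The Euler product attached to the left-hand sides therefore equals $\det(1 - \tau\tilde{C}) / \det(1 - q\tau\tilde{C})$. Factor by factor, it is congruent modulo $p$ to the Euler product of $L(\tau)$ over $\Gm$. Expanding along the first and last rows gives
\begin{equation*}
\det(1 - \tau\tilde{C}) \equiv (1 - G(0)\tau)(1 - \tau)\det(1 - \tau C).
\end{equation*}
The first two factors cancel the Euler factors of $L(\tau)$ at $0$ and $\infty$, and (\ref{eq congruence}) follows. The number of unit roots is thus the rank of any high power of $C$.

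Let $\alpha_{ij} \in (0, 1]$ be the number with denominator prime to $p$ such that $p^j \alpha_{ij} \equiv \alpha_i \pmod{\zz}$. These numbers are periodic in $j$, say with period $b_0$. Put
\begin{equation*}
s_j = \sum_i \alpha_{ij}, \qquad a_{ij} = p\alpha_{i, j + 1} - \alpha_{ij} \in \{0, \dots, p - 1\}.
\end{equation*}
Let $B_j$ be the matrix of Lemma \ref{lemma rank} for the exponents $a_{ij}$ and the pair $(s_j, s_{j + 1})$. Define
\begin{equation*}
\Pi_t = B_{t - 1}^{(p^{t - 1})} \cdots B_1^{(p)} B_0,
\end{equation*}
where the superscripts indicate powers taken entry by entry. If $q = p^b$, then $(q - 1)\alpha_i = \sum_{j < b} a_{ij} p^j$. Extracting every $q$th coefficient of a polynomial amounts to extracting every $p$th coefficient $b$ times, so $C = \Pi_b(x)$. More generally, $C^k = \Pi_{bk}(x)$.

By Lemma \ref{lemma rank} and induction on the number of factors, starting from the left, $\Pi_t$ has rank $\min_{j \leq t} (s_j - 1)$ over $R$. Choose distinct $x_i \in \bar{\ff}_p$ at which $\Pi_{b_0 s}$ keeps its rank, which is $\min_j s_j - 1$. The matrix $\Pi_{b_0 k}(x)$ represents the $k$th iterate of the semilinear map $v \mapsto v^{(p^{b_0})} \Pi_{b_0}(x)$ on row vectors in $\bar{\ff}_p^{\,s - 1}$, so its rank is constant for $k \geq s$. This proves the first statement.

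By (\ref{eq hodge}), the Hodge slopes are $0$ and $1$, with multiplicities $s - 1$ and $r - s - 1$. If $\Delta$ is steady, Proposition \ref{prop bound}(b) shows that the $r - s - 1$ nonzero slopes are at most $1$ and have sum $r - s - 1$. They are therefore all equal to $1$.
\end{proof}

\section{Proof of the main theorem} \label{sec proof}

Proposition \ref{prop bound} bounds the generic slopes from one side. To bound them from the other side, we exhibit limits of configurations whose slopes can be computed. We explain in \S\ref{sec proof limit} why limits suffice, treat hyperplanes in \S\ref{sec proof hyperplanes}, and compute the effect of one degeneration in \S\ref{sec proof splitting}. The induction is carried out in \S\ref{sec proof induction}.

\subsection{Slopes in a limit} \label{sec proof limit}

The following is a consequence of Deligne's integrality argument; see also \cite{zheng}. We include the proof.

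\begin{lemma} \label{lemma limit}
Let $\FF$ be a lisse $\bar{\qq}_\ell$-sheaf on a dense open $U \subset \aff^1_{\ff_q}$ whose Frobenius slopes at all closed points form the same multiset $M$. Let $V$ be its geometric generic stalk, and let $F_0$ be a geometric Frobenius element in a decomposition group at $0$. Then for each $k$, the sum of the $k$ smallest slopes of $F_0$ on $V$ is at least the sum of the $k$ smallest elements of $M$.
\end{lemma}

\begin{proof}
Replace $\FF$ by a constant twist of $\bigwedge^k \FF$. It is then enough to show that if all Frobenius eigenvalues at closed points are $p$-adically integral, so are the eigenvalues of $F_0$. We may pass to a finite \'etale cover of $U$, enlarge the ground field, and replace $F_0$ by a power. By Grothendieck's monodromy theorem, we may thus assume that the inertia group $I$ at the point in question acts unipotently. Now $U$ is a smooth, geometrically connected affine curve, and after shrinking it we may assume that the point lies on its boundary.

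The group $H^0(U, \FF)$ consists of the geometric invariants of $V$, and $H^2_c(U, \FF)$ is the $(-1)$-twist of the geometric coinvariants. Both have integral eigenvalues. The Euler product $L(U, \FF, \tau)$ has integral coefficients, and hence so does
\begin{equation*}
\det(1 - \tau F \mid H^1_c(U, \FF)) = L(U, \FF, \tau) \det(1 - \tau F \mid H^2_c(U, \FF)).
\end{equation*}
The exact sequence $H^0(U, \FF) \to \bigoplus_{x \notin U} V^{I_x} \to H^1_c(U, \FF)$ now shows that the eigenvalues of $F_0$ on $V^I$ are integral.

Finally, $V^I$ is the kernel of the nilpotent monodromy operator $\mathsf{N}$, which satisfies $\mathsf{N} F_0 = q^e F_0 \mathsf{N}$, where $e \geq 1$ is the degree of $F_0$. Every eigenvalue of $F_0$ on $V$ is therefore an eigenvalue on $V^I$ multiplied by a nonnegative power of $q$.
\end{proof}

\subsection{Arrangements of hyperplanes} \label{sec proof hyperplanes}

Call $\Delta$ \emph{minimal} if $s(\Delta) \leq s(p^k\Delta)$ for all $k$. Every steady datum is minimal, and every datum becomes minimal after replacing it by some $p^k\Delta$. For minimal $\Delta$, we say that an expression $\Sl$ \emph{matches} $\Delta$ if it has the same constant term as $\HH(\Delta)$ and, in the case that $\Delta$ is steady, is equal to $\HH(\Delta)$.

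\begin{prop} \label{prop hyperplanes}
If $\Delta$ is minimal, $c = 0$ and all $d_i = 1$, then there is a configuration $f$ such that $\Sl(f)$ matches $\Delta$.
\end{prop}

\begin{proof}
Take $x_1, \dots, x_r$ as in Proposition \ref{prop line} for the same exponents, and let $\gamma_1, \dots, \gamma_{r - 2}$ be the resulting eigenvalues on the line. View $\proj^n$ as the space of nonzero binary forms $P$ of degree $n$ up to scaling, and put $f_i(P) = P(1, -x_i)$. By the Vandermonde determinant, any $n + 1$ or fewer of these linear forms are independent, so they form a configuration. For $n = 1$ it is the configuration of Proposition \ref{prop line}.

Over $\ff_{q^\nu}$, the summand $\prod_i \omega(P(1, -x_i))^{(q^\nu - 1)\alpha_i}$ is multiplicative in $P$. An irreducible $P$ of degree $e$ is, up to a scalar, the norm of a linear form over $\ff_{q^{\nu e}}$. The summand at $P$ equals the summand of that linear form over $\ff_{q^{\nu e}}$. By unique factorization, $S_\nu(f)$ is therefore the coefficient of $\tau^n$ in the $L$-function of the line over $\ff_{q^\nu}$:
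\begin{equation*}
S_\nu(f) = [\tau^n] \prod_{k = 1}^{r - 2} (1 - \gamma_k^\nu \tau).
\end{equation*}
It follows that $\Sl(f) = [u^n] \prod_k (1 - T^{\mathrm{ord}_q(\gamma_k)} u)$. Meanwhile, since $\varphi_1 = 1 - Tu$, formula (\ref{eq hodge}) reads
\begin{equation*}
\HH(\Delta) = [u^n] \, (1 - u)^{s - 1}(1 - Tu)^{r - s - 1}.
\end{equation*}
The claim now follows from Proposition \ref{prop line}.
\end{proof}

\subsection{Splitting off one hyperplane} \label{sec proof splitting}

Suppose that $n \geq 1$, $c = 0$ and $d_1 \geq 2$. Let $f'$ and $h$ be forms of degrees $d_1 - 1$ and $1$ such that all of $f', h, f_1, \dots, f_r$ are transversal. They give two configurations
\begin{equation*}
f^{(1)} = (f', h, f_2, \dots, f_r), \qquad f^{(2)} = (f_1, \dots, f_r; \, f', h).
\end{equation*}
In $f^{(1)}$, both $f'$ and $h$ carry the exponent $\alpha_1$. In $f^{(2)}$, they are the equations of $Z$. Let $\Delta^{(1)}$ and $\Delta^{(2)}$ be the corresponding data, which have the same integers $s(p^k\,\cdot\,)$ as $\Delta$.

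The identity $(1 - Ta)(1 - Tb) - T(1 - a)(1 - b) = (1 - T)(1 - Tab)$, with $a = z^{d - 1}$ and $b = z$, gives
\begin{equation*}
\varphi_d = \varphi_{d - 1}\varphi_1 + T \varphi_d \psi_{d - 1} \psi_1.
\end{equation*}
Therefore
\begin{equation} \label{eq hodge recursion}
\HH(\Delta) = \HH(\Delta^{(1)}) + T \, \HH(\Delta^{(2)}).
\end{equation}
We show that Frobenius traces obey the same rule in the limit of the pencil $f'h + tf_1$.

\begin{prop} \label{prop splitting}
Let $\KK$ be the Kummer sheaf on $\proj^n \times \aff^1$ attached to $(f'h + tf_1, f_2, \dots, f_r)$ and the exponents $\alpha_i$, extended by zero. Let $\bar{\eta}$ be a geometric generic point of the henselization of $\aff^1$ at $t = 0$. Let $F_0$ be a geometric Frobenius element at $0$ which fixes $t^{1/(q - 1)}$. Then for all $\nu \geq 1$ we have
\begin{equation*}
\sum_i (-1)^i \Tr\big(F_0^\nu \mid H^i(\proj^n_{\bar{\eta}}, \KK)\big) = S_\nu(f^{(1)}) + q^\nu S_\nu(f^{(2)}).
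\end{equation*}
\end{prop}

\begin{proof}
Put $Q = q^\nu$ and $\chi_i(a) = \omega(a)^{(Q - 1)\alpha_i}$ for $a \in \ff_Q$. Let $\LL_i$ be the corresponding Kummer sheaf on $\Gm$, extended by zero to $\aff^1$. By proper base change and the trace formula, the left-hand side equals $\sum_{x \in \proj^n(\ff_Q)} \tr(x)$, where $\tr(x)$ is the alternating trace of $F_0^\nu$ on the stalk at $x$ of the nearby cycles of $\KK$.

Suppose first that $f'$ and $h$ do not both vanish at $x$. Then the divisor of $(f'h + tf_1)f_2 \cdots f_r$ has relative normal crossings near $(x, 0)$, so $\KK$ is locally acyclic there. Thus $\tr(x)$ is the summand of $S_\nu(f^{(1)})$ at $x$. That summand is $0$ at the remaining points, so it is enough to prove
\begin{equation} \label{eq local trace}
\tr(x) = Q \prod_{i = 1}^r \chi_i(f_i(x)) \quad \text{whenever } f'(x) = h(x) = 0.
\end{equation}

We reduce (\ref{eq local trace}) to a model case. On $\aff^2 \times \aff^r \times \aff^1$, with coordinates $(v, w, y, t)$, consider
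\begin{equation*}
\KK' = \LL_1(vw + ty_1) \otimes \LL_2(y_2) \otimes \dots \otimes \LL_r(y_r).
\end{equation*}
Dehomogenize the forms on a standard chart $\aff^n$ containing $x$, and map $\aff^n \times \Gm^r$ to $\aff^2 \times \aff^r$ by
\begin{equation*}
(v, w, y) = (\lambda_1 f', \ h, \ \lambda_1 f_1, \dots, \lambda_r f_r).
\end{equation*}
At $(x, 1)$ the differentials of these functions are $df'$, $dh$ and $df_i + f_i(x)\, d\lambda_i$. They are independent by transversality, so the map is smooth there. It pulls $\KK'$ back to the external product of $\KK$ with the lisse sheaf $\bigotimes_i \LL_i(\lambda_i)$. Nearby cycles commute with smooth pullback. Writing $\tr'$ for the traces on the nearby cycles of $\KK'$, we get $\tr(x) = \tr'(0, 0, y)$ with $y_i = f_i(x)$.

To compute $\tr'(0, 0, y)$, extend $\KK'$ by zero to $\proj^2 \times \aff^r \times \aff^1$ and push it forward to $\aff^r \times \aff^1$. The equation $vw = a$ has $Q - 1$ solutions for $a \neq 0$ and $2Q - 1$ solutions for $a = 0$. Hence the pushforward has trace function
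\begin{equation*}
\Big(Q \, \chi_1(t)\chi_1(y_1) + (Q - 1)\sum_{a \in \ff_Q} \chi_1(a)\Big) \prod_{i \geq 2} \chi_i(y_i).
\end{equation*}
The trace functions for all $\nu$ determine a class in the Grothendieck group of constructible sheaves \cite[Th\'eor\`eme 1.1.2]{laumon}. The class of the pushforward is therefore that of $\LL_1(t) \otimes \bigotimes_{i} \LL_i(y_i)(-1)$ plus a class pulled back from $\aff^r$.

Nearby cycles commute with proper pushforward, and $F_0$ acts trivially on the generic stalk of $\LL_1(t)$. It follows that
\begin{equation} \label{eq fiber sum}
\sum_{P \in \proj^2(\ff_Q)} \tr'(P, y) = \Big(Q \, \chi_1(y_1) + (Q - 1)\sum_{a \in \ff_Q} \chi_1(a)\Big) \prod_{i \geq 2} \chi_i(y_i).
\end{equation}
Away from the origin, the conic $vw = 0$ is smooth and transversal to the line at infinity, so $\KK'$ is locally acyclic there. The points $P \neq (0, 0)$ thus contribute $\sum_{v, w} \chi_1(vw) \prod_{i \geq 2} \chi_i(y_i)$, which is the second term on the right of (\ref{eq fiber sum}). The first term is then $\tr'(0, 0, y)$, and this proves (\ref{eq local trace}).
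\end{proof}

\subsection{The induction} \label{sec proof induction}

\begin{proof}[Proof of Theorem \ref{thm sums}]
Replacing $\Delta$ by $p^k\Delta$ does not change the slopes, so we may assume that $\Delta$ is minimal. In view of Proposition \ref{prop bound}(a), it suffices to prove the following assertion for every minimal datum:
\begin{equation} \tag{$*$}
\Sl(f) \text{ matches } \Delta \text{ for } f \in \Omega_\Delta.
\end{equation}
We use induction on $n$. For fixed $n$, the relations (\ref{eq excision}), solved for $f^+$ and $\Delta^+$, reduce $(*)$ to the case $c = 0$. Indeed, the integers $s(p^k\,\cdot\,)$ of the three data involved differ by constants, so these data are simultaneously minimal and simultaneously steady. For $n = c = 0$ we have $\Sl(f) = \HH(\Delta) = 1$. So let $n \geq 1$ and $c = 0$, and use a second induction on $\sum (d_i - 1)$.

Consider any pencil of tuples of forms, with parameter $t$, which meets $\Omega_\Delta$. Over the dense open set of $t$ for which the member lies in $\Omega_\Delta$, Lemma \ref{lemma cohomology} provides a lisse sheaf $H^n_c$ whose slopes are the generic slopes. Let $\Sl_0$ be $(-1)^n \sum T^{\lambda}$, where $\lambda$ runs over the slopes of a Frobenius element $F_0$ at $t = 0$ on its generic stalk.

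We claim that $(*)$ holds if $\Sl_0$ matches $\Delta$. Since the generic slopes are nonnegative, Lemma \ref{lemma limit} with $k = h^0(\Delta)$ shows that at least $h^0(\Delta)$ of them vanish. By Proposition \ref{prop bound}(a), exactly that many do. If $\Delta$ is steady, Lemma \ref{lemma limit} shows that each partial sum of the generic slopes is at most the corresponding partial sum of the Hodge slopes. Proposition \ref{prop bound}(b) gives the reverse inequality. This proves the claim, and it remains to find a suitable pencil.

If all $d_i = 1$, take a pencil which meets $\Omega_\Delta$ and whose member at $t = 0$ is the configuration $f$ of Proposition \ref{prop hyperplanes}. The sheaf $H^n_c$ is lisse at $0$, so $\Sl_0 = \Sl(f)$ matches $\Delta$.

Otherwise we may assume that $d_1 \geq 2$. Assertion $(*)$ holds for $\Delta^{(1)}$ by the second induction. It also holds for $\Delta^{(2)}$. To see this, use the linear equation $h = 0$ to eliminate one variable. This turns a general configuration of type $\Delta^{(2)}$ into a general configuration on $\proj^{n - 1}$ with the same sums. The polynomial $\HH$ is also the same, because $\psi_1 = u$, and so the first induction applies.

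Choose $f', h, f_1, \dots, f_r$ general. Then they are transversal, the expressions $\Sl(f^{(1)})$ and $\Sl(f^{(2)})$ match their data, and $(f'h + f_1, f_2, \dots, f_r) \in \Omega_\Delta$. For the pencil of Proposition \ref{prop splitting} we obtain
\begin{equation*}
\Sl_0 = \Sl(f^{(1)}) + T \, \Sl(f^{(2)}),
\end{equation*}
which matches $\Delta$ by (\ref{eq hodge recursion}).
\end{proof}

\begin{rmk} \label{rmk limits}
The limits used above cannot give the whole averaged Hodge polygon for all data. Take six lines in $\proj^2$, with all $\alpha_i = \frac{1}{3}$ and $p \equiv 2 \pmod 3$. The averaged Hodge slopes are $\frac{1}{2}$ and $\frac{3}{2}$, each with multiplicity $3$. By \cite{blache}, the generic slopes on the line are $0, \frac{1}{2}, \frac{1}{2}, 1$. The special arrangements of \S\ref{sec proof hyperplanes} therefore generically have slopes $\frac{1}{2}, \frac{1}{2}, 1, 1, \frac{3}{2}, \frac{3}{2}$.
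\end{rmk}

\section{Ordinary abelian covers} \label{sec covers}

We return to the notation of Theorem \ref{thm covers}. Each nonzero $\alpha \in \Gamma$ defines a pure datum $\Delta_\alpha$ with $c = 0$, obtained by discarding the indices with $\alpha_i = 0$. We have $s(\Delta_\alpha) = s(\alpha)$ and $p\Delta_\alpha = \Delta_{p\alpha}$. We first determine when these two data have the same Hodge numbers.

\begin{lemma} \label{lemma exceptional}
We have $\HH(\Delta_\alpha) = \HH(\Delta_{p\alpha})$ if and only if $s(\alpha) = s(p\alpha)$ or $\alpha$ is exceptional. If $\alpha$ is exceptional, then at most one of the numbers $h^j(\Delta_\alpha)$ is nonzero.
\end{lemma}

\begin{proof}
We may assume that all $\alpha_i$ are nonzero. Write $s = s(\alpha)$, $s' = s(p\alpha)$ and $a_i = d_i - 1$, with $a_1 \geq a_2 \geq \cdots$. The series $z$ and $\varphi_d$ have coefficients in $\zz[T]$, and at $T = 1$ we have
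\begin{equation*}
z = 1, \qquad \frac{\partial z}{\partial T} = \frac{u}{1 - u}, \qquad \varphi_{d_i} = \frac{1 - u}{1 + a_i u}.
\end{equation*}
Insert these into (\ref{eq hodge}) and replace $u$ by $-u$. Both data then have total rank
\begin{equation*}
\sum_j h^j = [u^n] \, \frac{(1 + u)^{r - 2}}{\prod_i (1 - a_i u)},
\end{equation*}
and the derivative of $\HH(\Delta_\alpha) - \HH(\Delta_{p\alpha})$ at $T = 1$ is $\pm(s - s')\kappa$, where
\begin{equation*}
\kappa = [u^{n - 1}] \, \frac{(1 + u)^{r - 3}}{\prod_i (1 - a_i u)}.
\end{equation*}

If $s = s'$, the two polynomials $\HH$ agree by (\ref{eq hodge}). Suppose that they agree although $s \neq s'$. Then $\kappa = 0$. Also $\sum d_i \geq 3$, since $s$ and $s'$ lie strictly between $0$ and $\sum d_i$. There are three cases.
\begin{itemize}
\item If $r \geq 3$, then $\kappa = 0$ forces all $a_i = 0$ and $r \leq n + 1$.
\item If $r = 2$, then $a_1 \geq 1$. The coefficient of $u^k$ in $1 / \big((1 + u)(1 - a_1 u)\big)$ is $(a_1^{k + 1} + (-1)^k)/(a_1 + 1)$. This is nonnegative and vanishes only if $a_1 = 1$ and $k$ is odd. So $\kappa = 0$ forces $(a_1, a_2) = (1, 0)$ and $n$ even.
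\item If $r = 1$, then $a_1 \geq 2$, and $(1 + u)^2(1 - a_1 u) = 1 - (a_1 - 2)u - (2a_1 - 1)u^2 - a_1 u^3$. All coefficients of the inverse series are positive, except that of $u$ when $a_1 = 2$. So $d_1 = 3$ and $n = 2$.
\end{itemize}
In each case $\alpha$ is exceptional.

Conversely, let $\alpha$ be exceptional. For at most $n + 1$ linear forms the total rank is $0$. For a quadratic and a linear form the total rank is $1$, and $\kappa = 0$ shows that the single Hodge slope is the same for $\alpha$ and $p\alpha$. For a plane cubic we have $s \in \{1, 2\}$, so $h^0 = \binom{s - 1}{2} = 0$, and $h^2 = 0$ by Hodge symmetry. Only $h^1$ remains, and it equals the common total rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm covers}]
Let $Y$ be the smooth cover of \S\ref{sec hodge} built from all of $f_1, \dots, f_r$, with $m$ the exponent of $\Gamma$. Each $\alpha \in \Gamma$ gives a character $\theta_\alpha$ of $A$, and $X_\Gamma$ is the quotient of $Y$ by the intersection of their kernels. Thus the middle cohomology of $X_\Gamma$ is
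\begin{equation*}
M = \bigoplus_{\alpha \in \Gamma} H^n_{\theta_\alpha}.
\end{equation*}
The summand for $\alpha = 0$ is the cohomology of $\proj^n$, whose Frobenius and Hodge slopes agree. For $\alpha \neq 0$, the summand is described by Lemma \ref{lemma cover} applied to $\Delta_\alpha$. In the proof of that lemma, the forms with $\alpha_i = 0$ simply play the same role as the coordinates $x_j$.

Assume (iii). If $\alpha \neq 0$ is not exceptional, then neither is any $p^k\alpha$, so $\Delta_\alpha$ is steady. By Theorem \ref{thm sums}(b), its Frobenius and Hodge slopes agree for general forms. If $\alpha$ is exceptional, then by Lemma \ref{lemma exceptional} and Proposition \ref{prop bound}(b) its slopes lie above a multiset whose elements are all equal. They therefore coincide with it. This proves (i), and (i) clearly implies (ii).

Assume (ii). Let $M_{\leq j}$ be the part of $M$ with Frobenius slopes at most $j$, and let $k$ be its dimension. By weak admissibility and ordinarity, the sum of its induced Hodge slopes is at most the sum of the $k$ smallest Hodge slopes of $M$. Its Hodge slopes are therefore exactly these, and so $M = M_{\leq j} \oplus \mathrm{Fil}^{j + 1} M$. Both summands are stable under $A$, so the Frobenius and Hodge slopes agree on every eigenspace separately. The Frobenius slopes for $\alpha$ and $p\alpha$ are the same, whence $\HH(\Delta_\alpha) = \HH(\Delta_{p\alpha})$. Lemma \ref{lemma exceptional} now gives (iii).
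\end{proof}

\begin{cor}
Let $n \geq 1$, let $m \geq 2$ be prime to $p$, and let $d$ be a positive multiple of $m$, with $(n, m, d) \neq (2, 3, 3)$. For a general form $f$ of degree $d$, the cyclic cover $y^m = f(x_0, \dots, x_n)$ of $\proj^n$ is ordinary if and only if $p \equiv 1 \pmod m$.
\end{cor}

\begin{proof}
Here $\Gamma = \frac{1}{m}\zz / \zz$ has no exceptional elements, and $s(a/m) = da/m$ for $0 < a < m$. Condition (iii) of Theorem \ref{thm covers} says that $pa \equiv a \pmod m$ for all $a$.
\end{proof}

The excluded case is a cubic surface, which is always ordinary.

\end{document}
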